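\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,hyperref,enumitem}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Ultrapowers and finite sums of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05}

\begin{document}
\begin{abstract}
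We characterize when the elements annihilated by all bounded traces are finite sums of commutators. The characterization holds for unital C*-algebras without finite dimensional representations whose uniform tracial ultrapower has real rank zero. The last condition is automatic for algebras with a unique tracial state, for algebras of real rank zero, and for simple separable algebras of stable rank one. In this setting the span of the commutators is closed if and only if the limit traces are dense in the tracial states of the norm ultrapower. No comparison, nuclear dimension, or exactness hypothesis is made. As applications, the number of commutators is bounded in terms of the radius of comparison, and by a universal constant in all simple AH algebras with diagonal maps and all crossed products by minimal homeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a unital C*-algebra, let $\T(A)$ be its set of tracial states, and let $A_0$ be the space of selfadjoint elements on which all of them vanish. Cuntz and Pedersen \cite{CP} showed that each element of $A_0$ is the sum of a norm convergent series of self-commutators $[x^*,x]$. The question of when a finite sum suffices goes back to Fack \cite{Fac}. It asks, equivalently, when the linear span $[A,A]$ of the commutators is closed.

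Pop \cite{Pop} proved that this is always so if $\T(A)=\varnothing$. In the presence of traces there is a long list of sufficient conditions. It includes simple AF algebras \cite{Fac}, certain inductive limits of homogeneous algebras \cite{Tho}, and simple algebras of real rank zero with comparison of projections and a unique trace \cite{Mar}, where a single commutator is now known to suffice \cite{CM}. Robert \cite{Rob15} treated algebras of finite nuclear dimension under mild additional assumptions, and Ng and Robert \cite{NR} treated pure algebras whose quasitraces are traces. In the other direction, \cite[Theorem 1.4]{Rob15} gives a simple AH algebra with a unique trace in which $[A,A]$ is not closed. That example fails already at the level of approximation: no fixed number of commutators approximates all the contractions in $A_0$. We show that, for a large class of C*-algebras containing that example, a failure of uniform approximation is the only obstruction.

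Fix a free ultrafilter $\omega$ on $\N$ and assume that $\T(A)\neq\varnothing$. Let $A_\omega$ be the norm ultrapower of $A$. Its \emph{limit traces} are the tracial states $(x_n)\mapsto\lim_\omega\tau_n(x_n)$, with $\tau_n\in\T(A)$. Let $J$ be the ideal of those $x\in A_\omega$ such that $x^*x$ is annihilated by all limit traces. The quotient $A_\omega/J$ is the uniform tracial ultrapower of $A$. It has real rank zero in each of the following cases (see Section \ref{sec:prelim}):
\begin{itemize}
\item $A$ has finitely many extreme tracial states;
\item $A$ has real rank zero;
\item $A$ is simple, separable, and of stable rank one (a theorem of Fu \cite{Fu}).
\end{itemize}
Let us say that $A$ is \emph{$N$-spreading} if there is $\delta>0$ such that, for each positive contraction $f\in A$ with $\sup_{\tau\in\T(A)}\tau(f)<\delta$, there are $v_1,\dots,v_N\in A$ satisfying
\[
\sum_{i=1}^N v_i^*v_i=1\qquad\text{and}\qquad \Big\|\sum_{i=1}^N v_ifv_i^*\Big\|\leq\frac1{100}.
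\]
Our main result is the following.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. Let $A$ be a unital C*-algebra with $\T(A)\neq\varnothing$ and no finite dimensional representations, and suppose that $A_\omega/J$ has real rank zero. Then the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every element of $A_0$ is a finite sum of commutators.
\item For some $M\in\N$, every $a\in A_0$ is a sum of $M$ self-commutators $[x^*,x]$ with $\|x\|^2\leq C\|a\|$.
\item The limit traces are weak* dense in $\T(A_\omega)$.
\item $A$ is $N$-spreading for some $N\in\N$.
\end{enumerate}
If $A$ is $N$-spreading, then one can take $M=O(N)$.
\end{theorem}

Condition (iii) has been studied in \cite{BF,Oza,NR,APRT}, and it is known to follow from uniform bounds on commutators. The new assertion is the converse: an approximate condition, which in the form (iv) involves just one fixed tolerance, forces exact identities. For algebras with a unique trace it becomes a criterion for automatic continuity.

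\begin{corollary}\label{cor:mono}
Let $A$ be a unital C*-algebra with no finite dimensional representations and a unique tracial state $\tau$. Every linear functional on $A$ that vanishes on commutators, continuous or not, is a multiple of $\tau$ if and only if $A_\omega$ has a unique tracial state.
\end{corollary}

Condition (iv) can be checked in algebras that are far from regular. First, strict comparison can be replaced by comparison up to a fixed, arbitrarily large gap.

\begin{theorem}\label{thm:rc}
Let $A$ be as in Theorem \ref{thm:main} and let $m\in\N$. Suppose that every positive matrix $b$ over $A$ with $d_\tau(b)\leq1$ for all $\tau\in\T(A)$ is Cuntz below $1_m$. (This holds if $A$ is simple and exact, with radius of comparison less than $m-1$.) Then every element of $A_0$ is a sum of $O(m^2)$ self-commutators.
\end{theorem}

This applies to Villadsen's algebras of the second type with finite stable rank \cite{Vil99}, which have a unique trace and finite radius of comparison (see \cite{Chr}). The counterexample of \cite{Rob15} is built by the same method, with faster dimension growth. For two other basic classes of examples no restriction on dimension is needed.

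\begin{theorem}\label{thm:examples}
There is a universal $M\in\N$ such that every element of $A_0$ is a sum of $M$ self-commutators whenever $A$ is
\begin{enumerate}[label=\textup{(\roman*)}]
\item a simple, unital, infinite dimensional AH algebra with diagonal connecting maps, or
\item the crossed product $C(X)\rtimes\Z$ by a minimal homeomorphism of an infinite compact metric space.
\end{enumerate}
In a simple Villadsen algebra of the first type, every element of $A_0$ is a sum of two commutators.
\end{theorem}

These classes contain the examples without strict comparison of Villadsen \cite{Vil98}, Toms \cite{Tom}, and Giol and Kerr \cite{GK}. There is also a multiplicative consequence. By \cite[Section 5]{Rob19}, whenever $[A,A]$ is closed, the kernel of the de la Harpe--Skandalis determinant on the connected stable general linear group is its commutator subgroup.

Fack's technique, on which the earlier results for algebras with traces are based, requires uniform commutator bounds in a sequence of shrinking hereditary subalgebras (see \cite[Theorem 2.9]{NR}). Condition (iv) gives no such bounds, and it says nothing about where the elements $v_i$ are supported. We retain Fack's idea of adding up commutators with orthogonal supports, but only ask for orthogonality on one side. In Section \ref{sec:tracial} we solve the problem up to a tracially small error. In Section \ref{sec:small} we turn a tracially small error into an error of small norm, using elements whose left supports avoid a prescribed region. This is possible if that region is small for every trace of a subalgebra generated by elements already in use. In Section \ref{sec:proof} we alternate between enlarging this subalgebra and reducing the error. The applications are proved in Section \ref{sec:applications}. We do not know whether the real rank assumption in Theorem \ref{thm:main} can be removed.

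\section{Preliminaries}\label{sec:prelim}
For $e\in A_+$ we write $\her(e)=\overline{eAe}$. For selfadjoint $x$ and positive $b$ we set
\[
\|x\|_1=\sup_{\tau\in\T(A)}\tau(|x|),\qquad \rk(b)=\sup_{\tau\in\T(A)}d_\tau(b),
\]
where $d_\tau(b)=\lim_n\tau(b^{1/n})$. For $0<\gamma\leq1$, let $\chi_\gamma$ be the continuous function that is $0$ on $[0,\gamma/2]$, is $1$ on $[\gamma,\infty)$, and is linear in between. Then $\chi_{\gamma/2}\chi_\gamma=\chi_\gamma$, and every positive contraction $k$ satisfies
\begin{equation}\label{eq:chi}
k\leq\chi_\gamma(k)+\gamma,\qquad \|\chi_\gamma(k)\|_1\leq\rk(\chi_\gamma(k))\leq\frac2\gamma\|k\|_1 .
\end{equation}

We use the following consequence of the Hahn--Banach theorem \cite{CP}. If $D$ is a unital C*-algebra and $b\in D$ is selfadjoint, then
\begin{equation}\label{eq:HB}
\inf\Big\{\Big\|b-\sum_{i=1}^n[x_i^*,x_i]\Big\| : n\in\N,\ x_i\in D\Big\}=\sup_{\tau\in\T(D)}|\tau(b)|.
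\end{equation}
A selfadjoint sum of $n$ commutators is a sum of $2n$ self-commutators, with comparable norms. Indeed, the real part of $[x,y]$ is a sum of two terms $i[h,k]$ with $h,k$ selfadjoint, and $i[h,k]=[z^*,z]$ for $z=(h+ik)/\sqrt2$.

If $Q$ has real rank zero, then its hereditary subalgebras have real rank zero and approximate units of projections \cite{BP}. Moreover, the monoid $\V(Q)$ of Murray--von Neumann classes of projections has the Riesz refinement property (see \cite{AP}). Using the polar decomposition in $Q^{**}$, we obtain the following fact.
\begin{enumerate}
\item[$(*)$] For $y\in Q$ and $\gamma>0$ there are equivalent projections $p\in\her(y^*y)$ and $q\in\her(yy^*)$ with $\|y(1-p)\|\leq\gamma$.
\end{enumerate}

Let us justify the three cases listed in the introduction. If $A$ has finitely many extreme tracial states, with average $\tau$, then by Kaplansky's density theorem $A_\omega/J$ is the von Neumann ultrapower of $\pi_\tau(A)''$. If $A$ has real rank zero, then so do $\ell^\infty(A)$ and its quotients. If $A$ is simple, separable, and of stable rank one, then \cite[Theorem A]{Fu} says that the quotient of $\ell^\infty(A)$ by the sequences tending to zero uniformly in all quasitracial $2$-norms has real rank zero. The algebra $A_\omega/J$ is a further quotient.

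An \emph{averaging map of length $N$} is a map $\Psi(y)=\sum_{i=1}^Nv_iyv_i^*$ with $\sum_iv_i^*v_i=1$. It is completely positive and has norm at most $N$, but it need not be unital. It preserves traces, since
\begin{equation}\label{eq:avg}
y-\Psi(y)=\sum_{i=1}^N[v_i^*,v_iy].
\end{equation}
Compositions and convex combinations of averaging maps are averaging maps. The next lemma is a variant of the arguments in \cite{CP,Pop}.

\begin{lemma}\label{lem:avg}
Let $D$ be a unital C*-algebra, $b\in D_+$, and $0<t<t'$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $b\leq t+\sum_{i=1}^n[x_i^*,x_i]$, with $\|x_i\|\leq n$. Then $\|\Psi(b)\|<t'$ for an averaging map $\Psi$ on $D$ whose length depends only on $n,t,t'$.
\item Suppose that $\tau(b)<t'$ for all $\tau\in\T(D)$. Then $\|\Psi(b)\|<t'$ for some averaging map $\Psi$ on $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Set $\lambda=n^{-3}$, $\mu=1+\lambda t$, and $d=(1-\lambda\sum_ix_i^*x_i)^{1/2}$. The averaging map $\Phi(y)=dyd+\lambda\sum_ix_iyx_i^*$ satisfies
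\[
\Phi(1)=1-\lambda\sum_i[x_i^*,x_i]\leq\mu-\lambda b.
\]
Hence, for every $K\in\N$,
\[
\lambda\sum_{k=0}^{K-1}\mu^{-k-1}\Phi^k(b)\leq\sum_{k=0}^{K-1}\big(\mu^{-k}\Phi^k(1)-\mu^{-k-1}\Phi^{k+1}(1)\big)\leq1 .
\]
Since $\lambda\sum_{k<K}\mu^{-k-1}\to1/t$, it suffices to normalize the sum on the left, for a large $K$ depending only on $n,t,t'$.

(ii) This follows from (i), \eqref{eq:HB}, and the compactness of $\T(D)$.
\end{proof}

\begin{lemma}\label{lem:unit}
Let $u,c\in A$ be positive contractions and set $k=1-(1-u)(1-c)(1-u)$. Then $k$ is a positive contraction in the (possibly non-unital) C*-algebra generated by $u$ and $c$. It satisfies $kx=x$ whenever $ux=x$, and
\[
c\leq2k,\qquad\|k\|_1\leq2\|u\|_1+\|c\|_1,\qquad\rk(k)\leq\rk(u)+\rk(c).
\]
\end{lemma}
\begin{proof}
We have $k=(2u-u^2)+(1-u)c(1-u)$. Thus $c\leq2ucu+2(1-u)c(1-u)\leq2k$. The other assertions follow directly from the two formulas for $k$.
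\end{proof}

\section{Commutators up to a tracially small error}\label{sec:tracial}
In this section $A$ is as in Theorem \ref{thm:main} and $Q=A_\omega/J$. We use the same letter for an element of $A$ and its image in $Q$. Limit traces define tracial states on $Q$, and tracial states on $Q$ restrict to tracial states on $A$. For $e\in A_+$, the algebra $\overline{eQe}$ lies in the image of $\ell^\infty(\her(e))$. So its elements lift to sequences in $\her(e)$ with the same norm bound, and pairs of orthogonal positive elements lift to such pairs.

\begin{lemma}\label{lem:matching}
Let $b\in Q$ be a selfadjoint contraction with finite spectrum, and let $P_\pm$ be the support projections of $b_\pm$. Let $\eta>0$ be such that $|\tau(b)|\leq\eta$ for all $\tau\in\T(Q)$. Then there are equivalent projections $p\leq P_+$ and $q\leq P_-$ such that
\[
2\tau(p)\geq\tau(b_+)-2\eta\quad\text{for all }\tau\in\T(Q).
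\]
\end{lemma}
\begin{proof}
Fix $\tau\in\T(Q)$. The comparison theorem in $\pi_\tau(Q)''$ gives a central projection $z$ and a partial isometry $v\in P_-\pi_\tau(Q)''P_+$ such that
\[
\tau(v^*v)=\tau(zP_+)+\tau((1-z)P_-)\geq\tau(b_+)-\tau((1-z)b)\geq\tau(b_+)-\eta .
\]
The last inequality holds because $\tau((1-z)\,\cdot\,)$ is a trace on $Q$ of norm at most one. By Kaplansky's density theorem and the compactness of $\T(Q)$, there are contractions $y_1,\dots,y_n\in P_-QP_+$ such that
\[
\max_i\tau(y_i^*y_i)>\tau(b_+)-\tfrac32\eta\quad\text{for all }\tau\in\T(Q).
\]

Let $\gamma^2=\eta/2$ and start with $p=q=0$. For $i=1,\dots,n$ in turn, apply $(*)$ to $(P_--q)y_i(P_+-p)$ and add the resulting projections to $p$ and $q$. At the end, $p\sim q$ and $\|(P_--q)y_i(P_+-p)\|\leq\gamma$ for all $i$. The decomposition
\[
y_i=y_ip+qy_i(P_+-p)+(P_--q)y_i(P_+-p)
\]
is orthogonal in $L^2(\tau)$. Hence $\tau(y_i^*y_i)\leq2\tau(p)+\eta/2$ for all $i$ and $\tau$.
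\end{proof}

\begin{proposition}\label{prop:tracial}
Let $e\in A_+$, $a\in\her(e)\cap A_0$, and $\delta>0$. There is $x\in\her(e)$ such that $\|x\|^2\leq4\|a\|$ and $\|a-[x^*,x]\|_1<\delta$.
\end{proposition}
\begin{proof}
Assume that $\|a\|=1$ and set $\eta=\delta/9$. Choose $k\in\N$ and $b=\sum_i\lambda_ip_i$ within $\eta$ of $a$ in $Q$, where the $p_i$ are orthogonal projections in $\overline{eQe}$ and $\lambda_i\in\frac1k\Z\cap[-1,1]$. Then $|\tau(b)|\leq\eta$ for all $\tau\in\T(Q)$.

By a \emph{tower} we mean a finite family of orthogonal, mutually equivalent projections, each below some $p_i$. One member is designated as its base. The \emph{weight} of the tower is the sum of the numbers $\lambda_i$ attached to its members. We consider partitions of $\sum_ip_i$ into finitely many towers, with bases $r_\alpha$ and weights $\sigma_\alpha\in[-1,1]$. The $p_i$ themselves give one such partition. To each partition we associate $b'=\sum_\alpha\sigma_\alpha r_\alpha$. This element has the same traces as $b$.

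Apply Lemma \ref{lem:matching} to $b'$ to obtain $p\sim q$. Let $\alpha$ range over the towers of positive weight and $\beta$ over those of negative weight. By refinement there are $z_{\alpha\beta}\in\V(Q)$ with
\[
\sum_\beta z_{\alpha\beta}\leq[r_\alpha],\qquad\sum_\alpha z_{\alpha\beta}\leq[r_\beta],\qquad\sum_{\alpha,\beta}z_{\alpha\beta}=[p].
\]
For each pair $(\alpha,\beta)$, split off from each of the two towers a tower whose members have class $z_{\alpha\beta}$, and join the two pieces into one tower. Its weight is $\sigma_\alpha+\sigma_\beta\in[-1,1]$, and $(\sigma_\alpha+\sigma_\beta)_+\leq\sigma_\alpha-1/k$. So the element $b''$ associated with the new partition satisfies
\[
\tau(b''_+)-2\eta\leq\tau(b'_+)-\frac{\tau(p)}k-2\eta\leq\Big(1-\frac1{2k}\Big)\big(\tau(b'_+)-2\eta\big)
\]
for all $\tau\in\T(Q)$. After finitely many repetitions we reach a partition with $\tau(b'_+)\leq3\eta$, and hence $\tau(|b'|)\leq7\eta$, for all $\tau$.

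On each tower of this partition, $b-b'$ has the form $\sum_{j=1}^n\mu_jq_j$. Here the $q_j$ are the members of the tower, $|\mu_j|\leq2$, and $\sum_j\mu_j=0$. As in the matrix case \cite{Fac}, order the terms so that the partial sums $\nu_j=\mu_1+\dots+\mu_j$ lie in $[0,4]$. Then $\sum_j\mu_jq_j$ is the self-commutator of $\sum_{j<n}\nu_j^{1/2}v_j$, where $v_j^*v_j=q_j$ and $v_jv_j^*=q_{j+1}$. Adding over the towers gives $b-b'=[x^*,x]$, with $x\in\overline{eQe}$ and $\|x\|^2\leq4$.

Thus $\tau(|a-[x^*,x]|)\leq8\eta$ for every limit trace $\tau$. Lift $x$ to $(x_n)$, with $x_n\in\her(e)$ and $\|x_n\|^2\leq4$. Then $\lim_\omega\|a-[x_n^*,x_n]\|_1\leq8\eta<\delta$.
\end{proof}

The next proposition uses a halving argument of the kind found in \cite{ER}. It is immediate if $A$ is simple. For stronger divisibility results in the simple case, see \cite{Vac}.

\begin{proposition}\label{prop:ortho}
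There are positive contractions $e_m,e_m'\in A$, for $m\geq1$, such that the $e_m'$ are pairwise orthogonal, $e_m'e_m=e_m$, and $\tau(e_m)>0$ for all $\tau\in\T(A)$.
\end{proposition}
\begin{proof}
Call $d\in A_+$ \emph{large} if $\tau(d)>0$ for all $\tau\in\T(A)$. It suffices to show that if $d$ is large, then $\her(d)$ contains two orthogonal large elements. Iterating then gives pairwise orthogonal large contractions $d_m$, and we take $e_m=\chi_{\gamma_m}(d_m)$ and $e_m'=\chi_{\gamma_m/2}(d_m)$ with $\gamma_m$ small.

Choose a projection $P\in\overline{dQd}$ with $\tau(P)>0$ for all $\tau\in\T(Q)$, and let
\[
\mathcal P=\{q\in\V(Q):2q\leq[P]\}.
\]
Fix $\tau\in\T(Q)$. Since $A$ has no finite dimensional representations, $\pi_\tau(Q)''$ is of type $\mathrm{II}_1$. So $\pi_\tau(PQP)$ is not commutative. As $PQP$ is generated by projections, there are a projection $r\leq P$ and $y\in(P-r)Qr$ with $\pi_\tau(y)\neq0$. By $(*)$, some $q\in\mathcal P$ has $\tau(q)>0$.

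Next, let $q_1,q_2\in\mathcal P$ and write $[P]=2q_1+z$. By refinement, $q_2=x+x'=y+y'$ in $\V(Q)$, with $x+y\leq2q_1$ and $x'+y'\leq z$. Refining $x+x'=y+y'$ gives $c\leq x',y'$ with $q_2\leq c+x+y$. Hence $q=q_1+c$ belongs to $\mathcal P$ and satisfies $q_1,q_2\leq2q$. By compactness, some $q\in\mathcal P$ is strictly positive on all of $\T(Q)$. Lifting two orthogonal subprojections of $P$ of class $q$ gives the required elements of $\her(d)$.
\end{proof}

\section{Tracially small elements}\label{sec:small}
In this section $A$ is any unital C*-algebra with $\T(A)\neq\varnothing$. Let $S$ be a finite list of elements of $A$, closed under adjoints, and let $C^*(S)$ be the unital C*-algebra that it generates. Let $\mathcal M_S$ be the norm closed algebra of operators on $A$ generated by the left and right multiplications $L_z,R_z$, for $z\in C^*(S)$. Write $\ad_z=L_z-R_z$, and consider the right ideal
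\[
\mathcal I_S=\sum_{s\in S}\ad_s\circ\mathcal M_S
\]
of $\mathcal M_S$. No closure is taken here.

We call a completely positive map $\Theta\colon A\to A$ \emph{$S$-admissible} if $\id-\Theta\in\mathcal I_S$. This means that
\begin{equation}\label{eq:adm}
y-\Theta(y)=\sum_{s\in S}[s,T_s(y)]\quad\text{for all }y\in A,
\end{equation}
with fixed operators $T_s\in\mathcal M_S$. In particular, $\Theta$ leaves invariant every C*-subalgebra $D\supseteq C^*(S)$, and it preserves every trace on $D$, whether or not that trace extends to $A$.

The following lemma uses a geometric series in the manner of \cite{Pop} and \cite[Lemma 4.1]{Rob15}.

\begin{lemma}\label{lem:compress}
Let $e$ be a positive contraction in the linear span of $S$ and $1$. Let $0<\beta<1$, and suppose that $\varphi(e^2)>\beta$ for all $\varphi\in\T(C^*(S))$. Then there is an $S$-admissible map $\Theta$ with $\Theta(A)\subseteq\her(e)$ and $\|\Theta\|\leq1/\beta$.
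\end{lemma}
\begin{proof}
Let $\mathcal D=\{z\in C^*(S):\ad_z\in\mathcal I_S\}$. We have
\[
\ad_{zz'}=\ad_z L_{z'}+\ad_{z'}R_z,\qquad\ad_{z^n}=\ad_z\sum_{k=0}^{n-1}L_z^kR_z^{n-1-k}.
\]
So $\mathcal D$ is a unital algebra containing $S$. Moreover, $g(z)\in\mathcal D$ if $z\in\mathcal D$ and $g$ is a power series with radius of convergence greater than $\|z\|$. In particular, $c=\cos(\pi e/2)$ and $d=\sin(\pi e/2)$ lie in $\mathcal D$.

Since $c^2\leq1-e^2$, Lemma \ref{lem:avg} gives an averaging map $\Psi$, with coefficients $v_i\in C^*(S)$, such that $\|\Psi(c^2)\|<1-\beta$. We may assume that $v_i^*\in\mathcal D$: approximate $v_i$ by a polynomial $v_i'$ in $S$ and replace it by $v_i'(\sum_jv_j'^*v_j')^{-1/2}$.

Set $\Phi(y)=\Psi(cyc)$ and $\Delta(y)=dyd$, for $y\in A$. Then $\|\Phi\|=\|\Phi(1)\|<1-\beta$. The map $\Phi+\Delta$ is an averaging map, and $\id-\Phi-\Delta\in\mathcal I_S$ by \eqref{eq:avg}. Define $\Theta=\Delta\circ\sum_{n\geq0}\Phi^n$. This map is completely positive, has range in $\her(e)$ and norm at most $1/\beta$, and
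\[
\id-\Theta=(\id-\Phi-\Delta)(\id-\Phi)^{-1}\in\mathcal I_S.\qedhere
\]
\end{proof}

In the next proposition it is essential that $K$ does not depend on $\epsilon$.

\begin{proposition}\label{prop:ladder}
Suppose that $A$ is $N$-spreading. Let $F\in A$ be a positive contraction, and let $\Theta$ be an $S$-admissible map with range in $\her(1-F)$ and $\|\Theta\|\leq2$. There is a constant $K$, depending only on $S$, $\Theta$, and $N$, such that for each $\epsilon>0$ there is $\delta>0$ with the following property.

Let $r$ be a selfadjoint contraction with $\|r\|_1<\delta$, and let $u$ be a positive contraction with $uF=F$. Then there are $L\in\N$, contractions $s_{l,i}$, and positive contractions $t_l$, $F'$, $u'$ (where $1\leq l\leq L$ and $1\leq i\leq N$) such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $t_l\in\her(1-F)$, $t_ls_{l,i}=s_{l,i}$, $F't_l=t_l$, and $t_lt_{l'}=0$ if $|l-l'|\geq4$.
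\item $F'x=x$ whenever $ux=x$. Also, $u'F'=F'$ and $\rk(u')\leq\rk(u)+\epsilon$.
\item There are $y_s,y_{l,i}\in A$, with $\|y_s\|\leq K$ and $\|y_{l,i}\|\leq17\cdot2^{-l/2}$, such that
\[
r-\sum_{s\in S}[s,y_s]-\sum_{l,i}\big([s_{l,i},y_{l,i}]-[s_{l,i}^*,y_{l,i}^*]\big)
\]
is selfadjoint and has norm at most $\epsilon$.
\item Let $D\subseteq A$ be a C*-subalgebra containing $C^*(S)$ and all the $s_{l,i}$. If $b\in D$ is selfadjoint and $b\leq r$, then $\varphi(b)\leq\epsilon$ for all $\varphi\in\T(D)$.
\end{enumerate}
\end{proposition}

We call the list of the $s_{l,i}$ and their adjoints a \emph{ladder}. The \emph{level} of $s_{l,i}$ and of $s_{l,i}^*$ is $l$.

\begin{proof}
Set $B=\her(1-F)$. Choose $L$ with $34\cdot2^{-L/2}\leq\epsilon$, and let $\gamma=2^{-L-1}$.

\emph{Step 1: a nested sequence.}
Put $f_0=u_0=0$ and $c_0=\frac12\Theta(|r|)$. For $l=1,\dots,L+1$, let $k_l$ be obtained by applying Lemma \ref{lem:unit} to $u_{l-1}$ and $c_{l-1}$, and set
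\[
f_l=\chi_\gamma(k_l),\qquad u_l=\chi_{\gamma/2}(k_l).
\]
If $l\leq L$, choose an averaging map $\Psi_l(y)=\sum_{i=1}^Nv_{l,i}yv_{l,i}^*$ with $\|\Psi_l(f_l)\|\leq1/100$, and set $c_l=50\,\Theta\Psi_l(f_l)$.

All these elements $k_l,f_l,u_l,c_l$ are positive contractions in $B$. The maps $\Theta$ and $\Psi_l$ preserve traces. So, by \eqref{eq:chi} and Lemma \ref{lem:unit}, the numbers $\|f_l\|_1$ and $\rk(f_l)$ are at most $C_L\|r\|_1$, with $C_L$ depending only on $L$. We choose $\delta$ so small that the spreading property applies to each $f_l$ and $\rk(f_{L+1})\leq\epsilon$. By construction,
\begin{equation}\label{eq:nested}
f_{l+1}f_l=f_l\quad\text{and}\quad c_l\leq2f_{l+1}+2\gamma\qquad(0\leq l\leq L).
\end{equation}

Define $g_l=f_l-f_{l-1}$ for $1\leq l\leq L$, and $g_{L+1}=1-f_L$. These commuting positive elements add up to $1$, and $g_lg_{l'}=0$ if $|l-l'|\geq2$. Consider the invertible element
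\[
w=\sum_{l=1}^{L+1}2^{-l}g_l=\gamma+\sum_{l=1}^L2^{-l-1}f_l .
\]
It satisfies $\gamma\leq w\leq\frac12$ and
\begin{equation}\label{eq:gw}
g_lw\leq2^{1-l}g_l\qquad(1\leq l\leq L+1).
\end{equation}
Finally, put
\[
s_{l,i}=g_l^{1/2}v_{l,i}^*,\qquad\Lambda(y)=\Theta\Big(\sum_{l=1}^L\sum_{i=1}^Ns_{l,i}^*\,y\,s_{l,i}\Big).
\]
Note that $\sum_is_{l,i}s_{l,i}^*=g_l$. From \eqref{eq:nested} and \eqref{eq:gw} we get
\[
\Lambda(w)\leq\sum_{l=1}^L2^{1-l}\,\frac{c_l}{50}\leq\frac4{50}\sum_{l=1}^L2^{-l}(f_{l+1}+\gamma)\leq\frac4{50}(4w+w)=\frac25w,
\]
and $\Theta(|r|)=2c_0\leq4f_1+4\gamma\leq16w$.

\emph{Step 2: a perturbation.}
Let $h_0=f_1+\dots+f_{L+1}$. Then $\rk(h_0)\leq\epsilon$ and $f_l=\kappa_l(h_0)$, where
\[
\kappa_l(t)=\min\{1,(t-(L+1-l))_+\}.
\]
Let $k$ be obtained by applying Lemma \ref{lem:unit} to $u$ and $h_0/(L+1)$. For small $\theta>0$, set
\[
h=\chi_\theta(k)h_0\chi_\theta(k),\qquad F'=\chi_{\theta/2}(k),\qquad u'=\chi_{\theta/4}(k).
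\]
Then (b) holds and $F'h=h$. Since $kF=F$, the element $k$ commutes with $F$, and so $h\in B$. Since $h_0\leq2(L+1)k$, we have $h\to h_0$ as $\theta\to0$.

We now replace $f_l$ by $\kappa_l(h)$, for $1\leq l\leq L+1$. We keep the $v_{l,i}$, and redefine $g_l$, $w$, $s_{l,i}$, and $\Lambda$ by the same formulas as before. The relations $f_{l+1}f_l=f_l$, $\gamma\leq w\leq\frac12$, and \eqref{eq:gw} remain true. All these objects depend continuously on $h$, and $w\geq\gamma$. So for small enough $\theta$,
\begin{equation}\label{eq:contract}
\Lambda(w)\leq\tfrac12w,\qquad\Theta(|r|)\leq17w .
\end{equation}
The elements $t_l=f_{l+1}-f_{l-2}$, where $f_{-1}=0$, satisfy (a).

\emph{Step 3: proof of \textup{(c)}.}
By \eqref{eq:contract}, $\pm\Lambda^n(\Theta(r))\leq17\cdot2^{-n}w$ for all $n$. Hence the series $z=\sum_{n\geq0}\Lambda^n(\Theta(r))$ converges, $\pm z\leq34w$, and $z-\Lambda(z)=\Theta(r)$. Write $z=w^{1/2}z_0w^{1/2}$ with $\|z_0\|\leq34$. Then \eqref{eq:gw} gives
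\[
\|g_l^{1/2}z\|\leq34\cdot2^{-l/2},\qquad\|g_l^{1/2}zg_l^{1/2}\|\leq68\cdot2^{-l}.
\]
So the selfadjoint element $z'=\sum_{l,i}s_{l,i}^*zs_{l,i}$ has norm at most $68N$. Since $\Lambda(z)=\Theta(z')$, we have
\begin{align*}
r&=(\id-\Theta)(r+z')+(z-z')\\
&=(\id-\Theta)(r+z')+\sum_{l,i}[s_{l,i},s_{l,i}^*z]+g_{L+1}z .
\end{align*}
The last term has norm at most $\epsilon$. Taking real parts and using \eqref{eq:adm}, we obtain (c) with
\[
y_s=T_s(r+z'),\qquad y_{l,i}=\tfrac12s_{l,i}^*z,\qquad K=(1+68N)\max_{s\in S}\|T_s\|.
\]

\emph{Step 4: proof of \textup{(d)}.}
The algebra $D$ contains the $g_l$, hence also $w$ and $\Lambda(w)$. Let $\varphi\in\T(D)$. Since $\Theta$ preserves $\varphi$,
\[
\tfrac12\varphi(w)\geq\varphi(\Lambda(w))=\varphi(w)-\varphi(g_{L+1}w)\geq\varphi(w)-2^{-L}.
\]
Thus $\varphi(w)\leq2^{1-L}$. If $b\in D$ and $b\leq r$, then $\Theta(b)\leq17w$ in $D$. Therefore $\varphi(b)=\varphi(\Theta(b))\leq34\cdot2^{-L}\leq\epsilon$.
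\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Call a sequence $(s_k)$ in $A$ \emph{separated} if there are pairwise orthogonal positive contractions $t_k$ with $t_ks_k=s_k$. The next lemma is a one-sided version of Fack's summation of orthogonal commutators. It puts no condition on the supports of the $y_k$. The cross terms are absorbed by solving a Rosenblum equation, as in \cite[Lemma 2.2]{Mar}.

\begin{lemma}\label{lem:sum}
Let $(s_k)_{k\geq1}$ be a separated sequence of contractions, and let $y_k\in A$ satisfy $E:=\sum_kk^3\|y_k\|^{1/2}<\infty$. Then
\[
\sum_k[s_k,y_k]=[X,Y]+[Z,h],
\]
with $\|X\|\|Y\|\leq E^2$ and $\|Z\|\|h\|\leq4E^2$. The same holds if instead $(s_k^*)$ is separated.
\end{lemma}
\begin{proof}
The last assertion follows from the first by taking adjoints. Let $\alpha_k=\|y_k\|^{1/2}$. After rescaling $s_k$ and $y_k$, we may assume that both have norm at most $\alpha_k$. Put $p_k=\chi_{1/2}(t_k)$, so that $p_ks_j=\delta_{kj}s_j$. Define
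\[
X=\sum_ks_k,\qquad Y=\sum_ky_kp_k,\qquad Y_k=\sum_{j\neq k}y_jp_j .
\]
Then $YX=\sum_ky_ks_k$ and $Y-y_k=(Y_k-y_k)(1-p_k)$. Hence
\begin{equation}\label{eq:cross}
[X,Y]-\sum_k[s_k,y_k]=\sum_ks_k(Y_k-y_k)(1-p_k).
\end{equation}

Let $\lambda_k=e^{i/k}/k$ and $h=\sum_k\lambda_kt_k$. Then $\|h\|\leq1$ and $hs_k=\lambda_ks_k$. Consider a character of $C^*(1,t_1,t_2,\dots)$ that does not vanish on $1-p_k$. Its value at $h$ lies in
\[
[0,\lambda_k/2]\cup\bigcup_{j\neq k}[0,\lambda_j],
\]
a set at distance at least $1/(4k^3)$ from $\lambda_k$. So $1-p_k=q_k(\lambda_k-h)$ for some $q_k$ with $\|q_k\|\leq4k^3$.

Set $z_k=s_k(Y_k-y_k)q_k$. Then $[h,z_k]=z_k(\lambda_k-h)$ is the $k$-th term on the right side of \eqref{eq:cross}, and $\|z_k\|\leq4k^3\alpha_kE$. We take $Z=\sum_kz_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iii). We follow \cite[Theorem 8]{Oza}. By Baire's theorem in the Banach space $A_0$, there is $n$ such that every contraction in $A_0$ is a limit of sums of $n$ self-commutators of elements of norm at most $n$. Thus every bounded sequence in $A_0$ represents a finite sum of commutators in $A_\omega$. By \eqref{eq:HB}, it follows that
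\[
|\sigma(b)|\leq\lim_\omega\sup_{\tau\in\T(A)}|\tau(b_k)|
\]
for all $\sigma\in\T(A_\omega)$ and all selfadjoint $b=(b_k)\in A_\omega$. The limit traces form a convex set, so (iii) follows from the Hahn--Banach theorem.

(iii)$\Rightarrow$(iv). Suppose that (iv) fails. Then there are positive contractions $f_n$, with $\|f_n\|_1<1/n$, such that $\|\Psi(f_n)\|>1/100$ for every averaging map $\Psi$ of length at most $n$. By (iii), every trace on $A_\omega$ vanishes on $f=(f_n)$. By Lemma \ref{lem:avg}, $\|\Psi(f)\|<1/100$ for some averaging map $\Psi$ on $A_\omega$. Lifting its coefficients and normalizing them gives a contradiction.

(iv)$\Rightarrow$(ii). Let $A$ be $N$-spreading and let $a\in A_0$ be a contraction. Take $e_m$ and $e_m'$ from Proposition \ref{prop:ortho}. We proceed in rounds $m=1,2,\dots$. Each round applies Proposition \ref{prop:ladder} twice. The $j$-th application uses $u=u_{j-1}$ and some $\epsilon\leq2^{-j-3}$. It produces a ladder $R_j$ and positive contractions $F_j$ and $u_j$. We put $F_j=u_j=0$ for $j\leq0$. Part (b) of that proposition ensures that
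\begin{equation}\label{eq:F}
F_jF_{j-1}=F_{j-1},\qquad u_jF_j=F_j,\qquad\|F_j\|_1\leq\rk(u_j)\leq\tfrac18 .
\end{equation}
In particular, $u_jF_{j'}=F_{j'}$ for all $j'\leq j$.

At the end of round $m$ we will have:
\begin{itemize}
\item a finite list $S_m\supseteq S_{m-1}$ of contractions, closed under adjoints;
\item an $S_m$-admissible map $\Theta_m$ with range in $\her(1-F_{2m-2})$ and $\|\Theta_m\|\leq2$;
\item an $S_m$-admissible map $\Gamma_m$ with range in $\her(e_m)$;
\item a number $\delta_m>0$ and an element $a_m\in A_0$ with $\|a_m\|\leq\delta_m$.
\end{itemize}
We start with $S_0=\varnothing$, $e_0=1$, $\Theta_0=\Gamma_0=\id$, $a_0=a$, and $\delta_0=1$. In round $m$ we write $\Gamma=\Gamma_{m-1}$. Both applications of Proposition \ref{prop:ladder} in that round use $S_{m-1}$, $\Theta_{m-1}$, and $F=F_{2m-4}$.

\smallskip
\emph{First half of round $m$: the maps $\Theta_m$ and $\Gamma_m$.}
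Let $\beta=\min_{\tau\in\T(A)}\tau(e_m^2)>0$ and $\eta=\beta/20$. The elements
\[
b_1=F_{2m-2}-\tfrac18,\qquad b_2=\beta-e_m^2
\]
satisfy $\tau(b_i)\leq0$ for all $\tau\in\T(A)$. Applying \eqref{eq:HB} to $b_i+\|b_i\|$, we find $c_i\in A_0$ with $b_i-\eta\leq c_i$. Since $\Gamma(c_i)\in\her(e_{m-1})\cap A_0$, Proposition \ref{prop:tracial} allows us to write
\[
\Gamma(c_i)=[x_{m,i}^*,x_{m,i}]+r_i\qquad(i=1,2),
\]
with $x_{m,i}\in\her(e_{m-1})$ and with $\|r_i\|_1$ as small as we wish. However small we make it, $\|r_1\|+\|r_2\|\leq H$, where $H=1+5\|\Gamma(c_1)\|+5\|\Gamma(c_2)\|$. We may therefore apply Proposition \ref{prop:ladder} to $r=(|r_1|+|r_2|)/H$, with $\epsilon\leq\eta/H$. This gives $R_{2m-1}$, $F_{2m-1}$, and $u_{2m-1}$.

Form $S_m$ by adding to $S_{m-1}$ the ladder $R_{2m-1}$, the elements
\[
e_m\quad\text{and}\quad G_m=F_{2m-2}-F_{2m-4},
\]
and the elements $x_{m,1},x_{m,2}$ and their adjoints, rescaled to be contractions. Then $F_{2m-2}=G_1+\dots+G_m$ lies in the span of $S_m$. The element $\Gamma(b_i-\eta)-[x_{m,i}^*,x_{m,i}]$ belongs to $C^*(S_m)$ and is bounded above by $Hr$. By Proposition \ref{prop:ladder} (d), every $\varphi\in\T(C^*(S_m))$ satisfies
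\[
\varphi(b_i)-\eta=\varphi\big(\Gamma(b_i-\eta)-[x_{m,i}^*,x_{m,i}]\big)\leq\eta .
\]
Thus $\varphi(F_{2m-2})<1/4$, so that $\varphi((1-F_{2m-2})^2)>1/2$. Also, $\varphi(e_m^2)>\beta/2$. Lemma \ref{lem:compress} now provides $\Theta_m$ and $\Gamma_m$.

\smallskip
\emph{Second half of round $m$: the element $a_m$.}
Let $\delta_m>0$ be arbitrary for the moment. By Proposition \ref{prop:tracial},
\[
a_{m-1}=(\id-\Gamma)(a_{m-1})+[x_{m,3}^*,x_{m,3}]+r_3,
\]
where $x_{m,3}\in\her(e_{m-1})$, $\|x_{m,3}\|^2\leq4\|\Gamma\|\delta_{m-1}$, $\|r_3\|\leq5\|\Gamma\|\delta_{m-1}$, and $\|r_3\|_1$ is as small as we wish. Apply \eqref{eq:adm} to the first term. Apply Proposition \ref{prop:ladder} to $r_3/(5\|\Gamma\|\delta_{m-1})$, with $\epsilon$ small, to get $R_{2m}$, $F_{2m}$, and $u_{2m}$.

Let $R_{2m}'$ consist of $R_{2m}$ and of $x_{m,3}^*$, the latter rescaled to have norm one if it is nonzero. Assign level $0$ to all elements that are not in a ladder, and write $l(s)$ for the level of $s$. By part (c) of the proposition,
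\begin{equation}\label{eq:step}
a_{m-1}=\sum_{s\in S_{m-1}\cup R_{2m}'}[s,y_s^{(m)}]+a_m,\qquad a_m\in A_0,\quad\|a_m\|\leq\delta_m,
\end{equation}
where
\begin{equation}\label{eq:bounds}
\|y_s^{(m)}\|\leq
\begin{cases}
K_{m-1}\delta_{m-1}&\text{if }s\in S_{m-1},\\
2^{-l(s)/2}K_{m-1}\delta_{m-1}&\text{if }s\in R_{2m}'.
\end{cases}
\end{equation}
The constant $K_{m-1}$ is determined by $N$, $S_{m-1}$, $\Theta_{m-1}$, and $\Gamma_{m-1}$. It does not depend on $\delta_{m-1}$ or $\delta_m$. Since $S_0$ is empty, we can take $K_0=85$.

\smallskip
\emph{The choice of $\delta_m$.}
For an element $s$ introduced in round $m$, put $W(s)=(m+l(s))^6$. The list $S_m$ and the constant $K_m$ are known after the first half of round $m$, before $\delta_m$ is needed. So we can choose $\delta_m\leq2^{-m}$ such that
\begin{equation}\label{eq:delta}
(K_m\delta_m)^{1/2}\Big(\sum_{s\in S_m}W(s)+\sum_{l\geq0}(m+1+l)^62^{-l/4}\Big)\leq2^{-m}.
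\end{equation}
For $m=0$ the left side of \eqref{eq:delta} is a universal constant $C_0$. This completes the construction.

\smallskip
\emph{Summation.}
Let $\Sigma$ be the list of all the elements introduced in the $S_m$ and the $R_{2m}'$. We divide $\Sigma$ into at most $32N+16$ classes. Each class will be separated, possibly after taking adjoints, and will contain at most one element of any given round and level.

Group the elements $s_{l,i}$ of the ladders $R_j$ according to $i$, $l\bmod4$, and $j\bmod4$. The elements $t_l$ from Proposition \ref{prop:ladder} (a) separate each of these $16N$ classes. Within one ladder this is part of (a). Suppose that $j'\geq j+4$ and that $R_{j'}$ is built in round $m'$. Then $j\leq2m'-4$, so $F_{2m'-4}$ acts as a unit on the $t_l$ of $R_j$. On the other hand, the $t_l$ of $R_{j'}$ lie in $\her(1-F_{2m'-4})$. Hence the two families are orthogonal. The adjoints $s_{l,i}^*$ form $16N$ further classes.

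The sequence $(e_m)$ is separated by $(e_m')$. The sequences $(x_{m,i})_{m\geq2}$ and their adjoints are separated by $(e_{m-1}')$. Each $x_{1,i}$ and each $x_{1,i}^*$ forms a class by itself. Finally, by \eqref{eq:F}, the positive contraction $F_{2m-1}-F_{2m-5}$ acts as a unit on $G_m$, and two of these contractions are orthogonal when their indices $m$ differ by at least $3$. So the $G_m$ form three separated classes.

For $s\in\Sigma$, set $y_s=\sum_my_s^{(m)}$, where terms that have not been defined are zero. By \eqref{eq:bounds} and \eqref{eq:delta}, every class $\Sigma'$ satisfies
\[
\sum_{s\in\Sigma'}W(s)\|y_s\|^{1/2}\leq\sum_m\sum_{s\in\Sigma'}W(s)\|y_s^{(m)}\|^{1/2}\leq C_0+1 .
\]
In particular, all the series involved converge absolutely. Since $a_m\to0$, \eqref{eq:step} yields
\[
a=\sum_{s\in\Sigma}[s,y_s].
\]
Enumerate each class in order of increasing $m+l$. An element of round $m$ and level $l$ then has position $k\leq(m+l)^2$, so that $k^3\leq W(s)$. By Lemma \ref{lem:sum}, $a$ is a sum of $64N+32$ commutators $[x,y]$ with $\|x\|\|y\|\leq4(C_0+1)^2$. Hence $a$ is a sum of $128N+64$ self-commutators with a universal bound on the norms. This proves (ii), with $M=O(N)$.
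\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mono}]
The condition on linear functionals says that $[A,A]=\ker\tau$, which is (i). There is only one limit trace, so (iii) says that $A_\omega$ has a unique tracial state.
\end{proof}

\begin{remark}
The assumptions on $A_\omega/J$ and on finite dimensional representations enter only through Propositions \ref{prop:tracial} and \ref{prop:ortho}. The implications (ii)$\Rightarrow$(i)$\Rightarrow$(iii)$\Rightarrow$(iv) hold for every unital C*-algebra with a tracial state.
\end{remark}

\section{Without strict comparison}\label{sec:applications}
Here we prove Theorems \ref{thm:rc} and \ref{thm:examples} by verifying the spreading property.

\begin{proof}[Proof of Theorem \ref{thm:rc}]
The parenthetical assertion follows from the definition of the radius of comparison and from Haagerup's theorem that quasitraces on unital exact C*-algebras are traces \cite{Haa}.

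Let $\gamma=1/200$ and $k=200m$. Given a positive contraction $f$, put $g=\chi_\gamma(f)$ and $g'=\chi_{\gamma/2}(f)$. If $\|f\|_1$ is small enough, then $\rk(g')\leq1/k$ by \eqref{eq:chi}. So $g'\otimes1_k$ is Cuntz below $1_m$. Since $g'g=g$, there is an $m\times k$ matrix $X=(x_{ij})$ over $A$ with $X^*X=g\otimes1_k$.

Let $\Psi$ be the averaging map with coefficients $k^{-1/2}x_{ij}$ and $(1-g)^{1/2}$. Then
\[
\Psi(f)\leq\frac1k\sum_{i,j}x_{ij}x_{ij}^*+(1-g)f\leq\frac mk+\gamma=\frac1{100}.
\]
Thus $A$ is $(200m^2+1)$-spreading, and Theorem \ref{thm:main} applies.
\end{proof}

For Theorem \ref{thm:examples} we use quantum expanders in place of comparison. By \cite{Has}, there are $d\in\N$ and $c>0$ such that every $M_k$ contains unitaries $U_1,\dots,U_d$ with
\begin{equation}\label{eq:gap}
\sum_{i=1}^d\|U_i^*\xi U_i-\xi\|_2^2\geq c\,\|\xi-\tr(\xi)\|_2^2\quad\text{for all }\xi\in M_k .
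\end{equation}
Here $\tr$ is the normalized trace. (Random unitaries work for all large $k$, and unitaries generating $M_k$ work for the finitely many remaining $k$.)

\begin{lemma}\label{lem:expander}
Let $\eta>0$. There is $C_\eta$ with the following property. Let $k\in\N$, let $V$ be a locally compact Hausdorff space, and let $f\in C_0(V,M_k)$ be a compactly supported positive contraction with $\tr(f(x))\leq\eta$ for all $x\in V$. Then
\[
f\leq3\eta+\sum_{i=1}^d[z_i^*,z_i]
\]
for some $z_i\in C_0(V,M_k)$ with $\|z_i\|^2\leq2C_\eta$.
\end{lemma}
\begin{proof}
Put $C_\eta=2/(c\eta)$. Let $\rho\in M_k$ be positive with $\tr(\rho)=1$, and set $\xi=\rho^{1/2}$ and $t=\sum_i\|U_i^*\rho U_i-\rho\|_1$. By \eqref{eq:gap} and the Powers--St\o rmer inequality,
\[
\|\xi-1\|_2^2\leq2\|\xi-\tr(\xi)\|_2^2\leq2t/c.
\]
Hence $\|\rho-1\|_1\leq2(2t/c)^{1/2}\leq\eta+C_\eta t$. For each $x\in V$ it follows that
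\[
\tr(\rho f(x))\leq2\eta+\max_{y}\ \tr\Big(\rho\sum_i(y_i-U_iy_iU_i^*)\Big),
\]
where the maximum is over selfadjoint $y_i$ with $\|y_i\|\leq C_\eta$. By the minimax theorem, one tuple $(y_i)$ works for all $\rho$. After adding scalars we may assume that $0\leq y_i\leq2C_\eta$. Then
\[
f\leq3\eta+\sum_i(y_i-U_iy_iU_i^*)
\]
on a neighborhood of $x$. Using a partition of unity on the support of $f$, we obtain $y_i\in C_0(V,M_k)$, with $0\leq y_i\leq2C_\eta$, for which this inequality holds everywhere. We take $z_i=U_iy_i^{1/2}$.
\end{proof}

The next lemma uses Lindenstrauss's continuous substitute for a Rokhlin tower \cite[Lemma 3.3]{Lin}. It requires no bound on the dimension of $X$.

\begin{lemma}\label{lem:towers}
Let $\alpha$ be a minimal homeomorphism of an infinite compact metric space $X$, and let $L$ be a positive multiple of $6$. There are open sets $V_0,\dots,V_4$ and integers $m_0,\dots,m_4\geq L-1$ such that
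\begin{enumerate}[label=\textup{(\roman*)}]
\item for each $i$, the sets $\alpha^k(V_i)$ with $|k|\leq m_i$ are pairwise disjoint;
\item the sets $\alpha^k(V_i)$, with $0\leq i\leq4$ and $|k|\leq m_i-L/3$, cover $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $m_0=4L$. Since there are no periodic points, some nonempty open set $V_0$ satisfies (i). Choose a continuous $\psi\colon X\to[0,1]$ with compact support $K\subseteq V_0$, equal to $1$ on a nonempty open set. Define
\[
n(x)=\sum_{k\geq1}\prod_{j=1}^k\big(1-\psi(\alpha^{-j}x)\big).
\]
By minimality the number of nonzero terms is uniformly bounded, so $n$ is continuous. We have $n(\alpha x)=(1-\psi(x))(1+n(x))$. Thus $n(\alpha x)=n(x)+1$ for $x\notin K$.

Let $(t_1,t_2,t_3,t_4)=(0,\frac12,L,L+\frac12)$. For $i=1,\dots,4$, set $m_i=L-1$ and
\[
V_i=\Big\{x\notin\bigcup_{|k|\leq2L}\alpha^k(K):\ \mathrm{dist}(n(x)-t_i,2L\Z)<\tfrac12\Big\}.
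\]
If $x$ and $\alpha^kx$ both lie in $V_i$, with $0<k<2L$, then $n(\alpha^kx)=n(x)+k$. This gives $\mathrm{dist}(k,2L\Z)<1$, which is impossible. So (i) holds.

For (ii), it suffices to consider $x\notin\bigcup_{|k|\leq3L}\alpha^k(K)$. Choose $|k|\leq L/2$ such that $n(\alpha^kx)=n(x)+k$ lies in $[0,1)+L\Z$. Then $\alpha^kx\in V_i$ for some $i\geq1$, and $L/2\leq m_i-L/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
In both cases $A$ is simple, separable, infinite dimensional, and has a tracial state. It has stable rank one, by \cite{EHT} in case (i) and by \cite{AL} in case (ii). So Theorem \ref{thm:main} applies, and it suffices to show that $A$ is $N$-spreading for a universal $N$.

Fix $\eta=1/2000$, and let $f\in A$ be a positive contraction with $\|f\|_1<\eta$. We will show that
\begin{equation}\label{eq:goal}
f\leq17\eta+\sum_{i=1}^{5d}[z_i^*,z_i],\qquad\|z_i\|^2\leq2C_\eta .
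\end{equation}
Since $17\eta<1/100$, Lemma \ref{lem:avg} (i) then gives the required $N$.

(i) The algebra $A$ is the closure of an increasing sequence of unital subalgebras $A_n$, each a finite direct sum of algebras $C(V,M_k)$ with $V$ compact. Choose a positive contraction $f'\in\bigcup_nA_n$ with $\|f-f'\|<\eta$ and $\|f'\|_1<\eta$. By weak* compactness, $\tau(f')<\eta$ for all $\tau\in\T(A_n)$ once $n$ is large. Applying Lemma \ref{lem:expander} in each summand of $A_n$ gives \eqref{eq:goal}.

(ii) Let $u$ be the canonical unitary, so that $ugu^*=g\circ\alpha^{-1}$ for $g\in C(X)$. Choose a positive contraction $f'=\sum_{|j|\leq R}g_ju^j$, with $g_j\in C(X)$, such that $\|f-f'\|<\eta$ and $\|f'\|_1<\eta$. Then $g_0\geq0$, and $\int g_0\,d\mu<\eta$ for every invariant probability measure $\mu$. So for large $L$, the average of $g_0$ along any orbit segment of length at least $L$ is less than $\eta$.

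Apply Lemma \ref{lem:towers} with such an $L\geq6R$. Take a partition of unity $\psi_0,\dots,\psi_4$ in which $\psi_i$ has compact support in $\bigcup_{|k|\leq m_i-L/3}\alpha^k(V_i)$. Let $h_i$ be the square root of the average of the functions $\psi_i\circ\alpha^k$ over $|k|\leq L/6$. Then $\sum_ih_i^2=1$ and $\|[h_i,u]\|\leq(3/L)^{1/2}$. Hence, for large $L$,
\[
\Big\|f'-\sum_{i=0}^4h_if'h_i\Big\|<\eta.
\]

The spaces $u^jC_0(V_i)u^{-k}$, with $|j|,|k|\leq m_i$, span a copy of $C_0(V_i,M_{2m_i+1})$ in $A$. The function $h_i$ has compact support in the levels $\alpha^k(V_i)$ with $|k|\leq m_i-R$. So $h_if'h_i$ is a compactly supported positive contraction in this copy. Its normalized trace at $x\in V_i$ is
\[
\frac1{2m_i+1}\sum_{|k|\leq m_i}h_i(\alpha^kx)^2g_0(\alpha^kx)<\eta .
\]
Applying Lemma \ref{lem:expander} five times gives \eqref{eq:goal}.

Finally, let $A$ be a simple Villadsen algebra of the first type. For arbitrarily large $n$ we have $A\cong M_n(B)$, where $B$ is again as in (i). By what we have proved, every element of $\overline{[B,B]}$ is a sum of $2M$ commutators, with bounded norms. Marcoux's reduction \cite{Mar}, in the form of \cite[Theorem 2.7 (ii)]{NR}, then shows that every element of $M_n(B)$ annihilated by all traces is a sum of two commutators, provided that $n\geq2M$.
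\end{proof}

\end{document}
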